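\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\row}{\mathrm{Row}}
\newcommand{\Ech}{\operatorname{Ech}}
\newcommand{\Pop}{\mathrm{Pop}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Echelonmotion and Fibers of the Meet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Echelonmotion is a permutation of a finite poset, obtained from the Bruhat
decomposition of its Cartan matrix with respect to a linear extension. Defant,
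Jiang, Marczinzik, Segovia, Speyer, Thomas, and Williams showed that it equals
rowmotion on a semidistributive lattice, and that no other lattice has an
echelonmotion that is independent of the linear extension. We give a short,
self-contained proof of this theorem. Both directions follow from one lemma about
the fibers of the map $z\mapsto z\wedge x$. The lemma also gives a short proof of
the companion theorem for trim lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rowmotion}
Throughout, posets and lattices are finite. Classical rowmotion sends a lower
order ideal $I$ of a poset to the largest lower order ideal that contains no
maximal element of $I$; see \cite{SW12} for its history. It can be viewed as a
permutation of a distributive lattice. Barnard \cite{B19} extended it to
semidistributive lattices, and Thomas and Williams \cite{TW19} extended it to trim
lattices. In both settings, the edges of the Hasse diagram of the lattice $L$
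carry labels, and $\row_L(x)$ is the element whose upward edges have the same set
of labels as the downward edges of $x$.

\subsection{Echelonmotion}
Let $R$ be a poset with $n$ elements, and let $\sigma\colon R\to[n]$ be a linear
extension, that is, an order-preserving bijection. We index the rows and columns
of matrices, and the entries of vectors, by the elements of $R$ listed in the
order $\sigma$. The words \dfn{before}, \dfn{after}, \dfn{first}, and \dfn{last}
always refer to this list. The \dfn{Cartan matrix} $W$ has entries
\[
W_{z,w}=\begin{cases}1&\text{if }z\geq w,\\0&\text{otherwise.}\end{cases}
\]
It is unitriangular and hence invertible. By the Bruhat decomposition of
$\mathrm{GL}_n(\mathbb C)$, we can write
\begin{equation}\label{eq:bruhat}
W=UPV,
\end{equation}
where $U$ and $V$ are invertible upper-triangular matrices and $P$ is a
permutation matrix that is uniquely determined by $W$.

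\begin{definition}[\cite{DJMSSTW}]
\dfn{Echelonmotion} is the permutation $\Ech_\sigma$ of $R$ that sends $x$ to the
element $y$ with $P_{y,x}=1$. The poset $R$ is \dfn{echelon-independent} if all of
its linear extensions give the same permutation.
\end{definition}

Kl\'asz, Marczinzik, and Thomas \cite{KMT25} introduced the inverse of this
permutation and showed that it recovers rowmotion on distributive lattices. More
recently, Kl\'asz, Kleinau, and Marczinzik \cite{KKM26} showed that
Auslander-regular posets are echelon-independent, and a short proof of a
conjecture about echelonmotion on modular lattices appeared in \cite{D26}.

\subsection{Main Results}
Our purpose is to give a simpler proof of the following theorem of Defant, Jiang,
Marczinzik, Segovia, Speyer, Thomas, and Williams.

\begin{theorem}[{\cite[Theorem~1.3]{DJMSSTW}}]\label{thm:main}
A lattice $L$ is echelon-independent if and only if it is semidistributive. In
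that case, $\Ech_\sigma=\row_L$ for all linear extensions $\sigma$ of $L$.
\end{theorem}

The original proof, which is the only one we know of, bounds $\Ech_\sigma(x)$ by
a rank computation. The bound requires $\mu(\Pop(x),x)\neq0$, where $\mu$ is the
M\"obius function and $\Pop(x)$ is the meet of $x$ and the elements it covers.
This nonvanishing is deduced from the homotopy types of intervals in semidistrim
lattices \cite{DW23}. The proof also needs a description of rowmotion in terms of
$\Pop$ from \cite{DW23}. The converse is a separate argument, carried out more
generally for MacNeille completions. It combines a six-condition test for the
equality $\Ech_\sigma(x)=y$ with a criterion for semidistributivity in terms of
irreducible elements \cite[Theorem~2.56]{FJN}.

We use none of these ingredients. The main change is to bound $\Ech_\sigma^{-1}$
instead of $\Ech_\sigma$. This bound (Lemma~\ref{lem:key}) needs no nonvanishing
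hypothesis, so it applies to every fiber of $z\mapsto z\wedge x$ in every lattice.
Applied to the fiber containing $\row_L(x)$, it gives $\Ech_\sigma=\row_L$. Applied
to all of the fibers, it gives the converse by counting. The only outside result
we need is the decomposition \eqref{eq:bruhat}, which defines echelonmotion.

Three ideas are retained from \cite{DJMSSTW}: to combine columns of $W$ into the
indicator vector of a fiber (there, the fiber containing $\Pop(x)$), to turn
inequalities into equalities using bijectivity, and to test independence on linear
extensions that begin with a principal lower ideal and end with a principal upper
ideal. Expanding a function of $z\wedge x$ in the columns of $W$ is a classical
device; see \cite{L69,W68} and also \cite{K87}. The linear algebra in
Lemma~\ref{lem:key} is standard; compare \cite[Section~2]{KKM26}.

The same lemma shortens the proof of a second result of \cite{DJMSSTW}, whose
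terms are explained in Section~\ref{sec:trim}. Here we do quote two published
facts about edge labels, both of which the original proof also uses.

\begin{theorem}[{\cite[Theorem~1.4]{DJMSSTW}}]\label{thm:trim}
We have $\Ech_\sigma=\row_L$ whenever $\sigma$ is a vertebral linear extension of
a trim lattice $L$.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:fibers} proves
the key lemma. The two directions of Theorem~\ref{thm:main} occupy
Sections~\ref{sec:independent} and~\ref{sec:proof}. The remaining material is
supplementary. Section~\ref{sec:welldefined} reproves that rowmotion is well
defined, Section~\ref{sec:trim} proves Theorem~\ref{thm:trim}, and
Section~\ref{sec:conclusion} recovers the M\"obius function values as a consequence.

\section{Background}\label{sec:background}

Let $L$ be a lattice. We write $c\lessdot d$ when $d$ covers $c$, and we put
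$\Delta(x)=\{z\in L:z\leq x\}$ and $\nabla(x)=\{z\in L:z\geq x\}$. The
\dfn{$x$-fibers} of $L$ are the sets
\[
F_x(a)=\{z\in L:z\wedge x=a\}\qquad(a\leq x).
\]
The fiber $F_x(a)$ has minimum element $a$. In particular, the $x$-fibers
partition $L$ into exactly $|\Delta(x)|$ nonempty sets.

We call $L$ \dfn{meet-semidistributive} if, for every $x$, each $x$-fiber has a
maximum element. We call $L$ \dfn{semidistributive} if both $L$ and its dual $L^*$
are meet-semidistributive.

Suppose $L$ is semidistributive. For each cover relation $c\lessdot d$, the set
$\{z\in L:z\vee c=d\}$ has a minimum element $j_{c,d}$, called the \dfn{label} of
the edge. Note that $j_{c,d}\leq d$ and $j_{c,d}\not\leq c$. Put
\[
\DD(x)=\{j_{c,x}:c\lessdot x\}\qquad\text{and}\qquad\UU(x)=\{j_{x,d}:x\lessdot d\}.
\]
Following Barnard \cite{B19}, \dfn{rowmotion} is the unique bijection
$\row_L\colon L\to L$ satisfying
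\[
\UU(\row_L(x))=\DD(x)\qquad\text{for all }x\in L.
\]
The existence of this bijection is presupposed by the statement of
Theorem~\ref{thm:main}. For completeness, we prove it in
Proposition~\ref{prop:welldefined}.

\section{Fibers and Echelonmotion}\label{sec:fibers}

\begin{lemma}\label{lem:key}
Let $\sigma$ be a linear extension of a lattice $L$, and let $x\in L$. If $y$ is
the last element of an $x$-fiber, then
$\sigma(\Ech_\sigma^{-1}(y))\leq\sigma(x)$.
\end{lemma}

\begin{proof}
For $a\leq x$, let $f_a$ be the indicator vector of $F_x(a)$. We have $z\geq a$ if
and only if $z\wedge x\geq a$, so column $a$ of $W$ is $\sum_{a\leq b\leq x}f_b$.
By downward induction on $a$, each $f_a$ is a linear combination of the columns
indexed by $\Delta(x)$. Hence $f_{y\wedge x}=Wv$ for some vector $v$ that vanishes
after $x$, and \eqref{eq:bruhat} gives
\[
U^{-1}f_{y\wedge x}=P(Vv).
\]
Multiplying a vector by an invertible upper-triangular matrix does not move its
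last nonzero entry. The left side is therefore nonzero at $y$, which means that
$Vv$ is nonzero at $\Ech_\sigma^{-1}(y)$. But $Vv$, like $v$, vanishes after $x$.
\end{proof}

\begin{corollary}\label{cor:bijection}
Let $\sigma$ be a linear extension of a lattice $L$, and let $\pi\colon L\to L$ be
a bijection. If $\pi(x)$ is the last element of its $x$-fiber for every $x\in L$,
then $\Ech_\sigma=\pi$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:key} gives $\sigma(\Ech_\sigma^{-1}(\pi(x)))\leq\sigma(x)$ for all
$x$. Both sides have the same sum over $x\in L$, so equality holds for all $x$.
\end{proof}

\begin{example}
Consider the pentagon, whose maximal chains are $\hat0<a<b<\hat1$ and
$\hat0<c<\hat1$. The bijection
\[
\hat0\mapsto\hat1,\qquad a\mapsto c,\qquad b\mapsto a,\qquad c\mapsto b,\qquad
\hat1\mapsto\hat0
\]
sends each $x$ to the maximum of an $x$-fiber. These fibers are, respectively, the
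whole lattice, $\{\hat0,c\}$, $\{a\}$, $\{\hat0,a,b\}$, and $\{\hat0\}$. So this
bijection equals $\Ech_\sigma$ for every $\sigma$.
\end{example}

\section{Echelon-Independent Lattices}\label{sec:independent}

\begin{proposition}\label{prop:converse}
If a lattice $L$ is echelon-independent, then it is semidistributive.
\end{proposition}

\begin{proof}
Write $\Ech$ for the common value of the maps $\Ech_\sigma$. Fix $x\in L$, and let
$y$ be a maximal element of an $x$-fiber. Since $\Delta(x)$ is a lower order ideal
and $\nabla(y)\setminus\Delta(x)$ is an upper order ideal, there is a linear
extension that begins with the former and ends with the latter. In this extension,
$y$ is last in its fiber. Indeed, if $y\not\leq x$, then every element after $y$
is greater than $y$. If $y\leq x$, then $y$ is also the minimum of its fiber, so
the fiber is $\{y\}$. Lemma~\ref{lem:key} now gives $\Ech^{-1}(y)\in\Delta(x)$.

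Since $\Ech^{-1}$ is injective, the $|\Delta(x)|$ different $x$-fibers have at most
$|\Delta(x)|$ maximal elements in total. So each has exactly one, which is then
its maximum. Thus $L$ is meet-semidistributive.

Reversing the linear extensions $\sigma$ of $L$ produces all of the linear
extensions $\sigma^*$ of $L^*$. The Cartan matrix for $\sigma^*$ is the reflection
of $W$ in its antidiagonal. This reflection reverses products and preserves upper
triangularity, so applying it to \eqref{eq:bruhat} shows that
$\Ech_{\sigma^*}=\Ech_\sigma^{-1}$. Hence $L^*$ is echelon-independent, and it too
is meet-semidistributive.
\end{proof}

\section{Semidistributive Lattices}

\subsection{Echelonmotion Is Rowmotion}\label{sec:proof}

\begin{lemma}\label{lem:top}
Let $x$ and $y$ be elements of a semidistributive lattice. If
$\UU(y)\subseteq\Delta(x)$, then $y$ is the maximum of its $x$-fiber.
\end{lemma}

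\begin{proof}
Let $m$ be the maximum of that fiber. If $y<m$, choose $d$ with
$y\lessdot d\leq m$. Then $j_{y,d}\leq m\wedge x=y\wedge x\leq y$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be a linear extension of a semidistributive lattice $L$. For each
$x\in L$, we have $\UU(\row_L(x))=\DD(x)\subseteq\Delta(x)$. By
Lemma~\ref{lem:top}, $\row_L(x)$ is the maximum of its $x$-fiber, so it is the
last element of that fiber. Corollary~\ref{cor:bijection} gives
$\Ech_\sigma=\row_L$, and so $L$ is echelon-independent. The converse is
Proposition~\ref{prop:converse}.
\end{proof}

\subsection{Rowmotion Is Well Defined}\label{sec:welldefined}
Counting fibers also proves the known fact on which the definition of rowmotion
rests.

\begin{proposition}[\cite{B19}]\label{prop:welldefined}
On a semidistributive lattice $L$, the maps $\DD$ and $\UU$ are injective and have
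the same image.
\end{proposition}

\begin{proof}
The definition of the labels shows that whenever $c\lessdot d$ and $z\leq d$,
\begin{equation}\label{eq:label}
z\leq c\qquad\text{or}\qquad j_{c,d}\leq z.
\end{equation}
Put $\tau(y)=\bigvee\UU(y)$. If $\tau(y)\leq x$, then $y$ is the maximum of its
$x$-fiber by Lemma~\ref{lem:top}. Otherwise, $j_{y,d}\not\leq x$ for some $d$
covering $y$. Then $d\wedge x\leq y$ by \eqref{eq:label}, so $d$ lies in the
$x$-fiber of $y$, and $y$ is not the maximum. Hence, for every $x$, exactly
$|\Delta(x)|$ elements $y$ satisfy $\tau(y)\leq x$. By induction on $x$, each
$x\in L$ has exactly one preimage under $\tau$. So $\tau$ is a bijection, and
$\UU$ is injective.

Next, let $x=\tau(y)$ and $j=j_{y,d}\in\UU(y)$. We claim that $j\in\DD(x)$. Let
$m$ be the maximum of $F_d(y)$. Since $j\not\leq m$, we can choose $c$ with
$x\wedge m\leq c\lessdot x$. Each cover of $y$ other than $d$ lies in $F_d(y)$,
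and each element strictly below $j$ is at most $y$ by \eqref{eq:label}. Therefore
$m$, and hence also $c$, lies above all elements of $\UU(y)\setminus\{j\}$ and all
elements strictly below $j$. Since $c<\bigvee\UU(y)$, we have $j\not\leq c$, so
$j_{c,x}\leq j$ by \eqref{eq:label}. As $j_{c,x}\not\leq c$, we get $j_{c,x}=j$,
proving the claim.

Thus $\UU(y)\subseteq\DD(\tau(y))$ for all $y$. Since $d=y\vee j_{y,d}$, the
upward edges at $y$ have distinct labels. So $\sum_y|\UU(y)|$ is the number of
edges of the Hasse diagram, while $\sum_y|\DD(\tau(y))|$ is at most that number.
It follows that $\UU=\DD\circ\tau$, which completes the proof.
\end{proof}

\section{Trim Lattices}\label{sec:trim}

An element $u$ of a lattice is \dfn{left modular} if
$(a\vee u)\wedge b=a\vee(u\wedge b)$ whenever $a\leq b$. A lattice $L$ is
\dfn{trim} \cite{T06} if it has a maximal chain of left modular elements and its
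maximum chain length $k$ equals both its number of join-irreducible elements and
its number of meet-irreducible elements.

Fix a chain $\C=\{u_0\lessdot\cdots\lessdot u_k\}$ in a trim lattice $L$. For
$r\in[k]$, let $j_r$ be the unique join-irreducible element with
$j_r\vee u_{r-1}=u_r$, and let $m_r$ be the unique meet-irreducible element with
$m_r\wedge u_r=u_{r-1}$. These equations give
\begin{equation}\label{eq:triangular}
j_r\not\leq m_r\qquad\text{and}\qquad j_r\leq m_s\quad\text{for }r<s.
\end{equation}
Label each edge $c\lessdot d$ by the least $r$ such that $u_r\vee c\geq d$. In
this section, $\DD(x)$ and $\UU(x)$ are the subsets of $[k]$ that label the
downward and upward edges at $x$. Call $I\subseteq[k]$ \dfn{independent} if
$j_r\leq m_s$ for all distinct $r,s\in I$. We use two published facts.
\begin{enumerate}
\item[(a)] Both $\DD$ and $\UU$ are bijections from $L$ onto the family of
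independent sets \cite[Corollary~5.6]{TW19}.
\item[(b)] Every $x\in L$ satisfies
$x=\bigvee_{r\in\DD(x)}j_r=\bigwedge_{s\in\UU(x)}m_s$ \cite[Theorem~5.6]{DW23}.
\end{enumerate}
Rowmotion is the bijection $\row_L=\UU^{-1}\circ\DD$. Let $\sigma_\C$ be the total
order on $L$ in which $z$ comes before $y$ when the smallest element of the
symmetric difference of $\UU(z)$ and $\UU(y)$ belongs to $\UU(z)$. This is the
lexicographic order on the increasing words that list the sets
$\UU(z)\cup\{k+1\}$. The orders $\sigma_\C$ are the \dfn{vertebral} linear
extensions of \cite{DJMSSTW}. We confirm below that they are linear extensions.

\begin{lemma}\label{lem:lex}
If $z\neq y$ and $j_r\not\leq z$ for all $r\in\UU(y)$, then $z$ comes before $y$
in $\sigma_\C$.
\end{lemma}

\begin{proof}
Suppose that the smallest element $r$ of the symmetric difference belongs to
$\UU(y)$. Since $j_r\not\leq z$, fact (b) provides $s\in\UU(z)$ with
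$j_r\not\leq m_s$. We have $s\leq r$ by \eqref{eq:triangular}, and $s\neq r$
because $r\notin\UU(z)$. The minimality of $r$ then forces $s\in\UU(y)$. This
contradicts the independence of $\UU(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
By (b) and \eqref{eq:triangular}, we have $j_r\not\leq y$ whenever $r\in\UU(y)$.
So Lemma~\ref{lem:lex} applies whenever $z<y$, and $\sigma_\C$ is a linear
extension. Now let $y=\row_L(x)$, and let $z\neq y$ lie in the $x$-fiber of $y$.
For each $r\in\UU(y)=\DD(x)$, we have $j_r\leq x$ and
$j_r\not\leq y\wedge x=z\wedge x$, so $j_r\not\leq z$. By Lemma~\ref{lem:lex}, $y$
is last in its $x$-fiber, and Corollary~\ref{cor:bijection} finishes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The nonvanishing of the M\"obius function, which is an input in \cite{DJMSSTW}, is
a consequence of the argument above. In the proof of Lemma~\ref{lem:key}, M\"obius
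inversion shows that $v_x=\mu(y\wedge x,x)$. If $\Ech_\sigma^{-1}(y)=x$, then
$(Vv)_x=V_{x,x}v_x$ is nonzero. Hence, in the setting of
Corollary~\ref{cor:bijection}, we have $\mu(\pi(x)\wedge x,x)\neq0$ for all $x$.
In particular, the hypothesis on $\mu$ in \cite[Proposition~3.3]{DJMSSTW} follows
from the bijectivity assumed there.

The Bruhat decomposition and our proofs are valid over every field. No prime can
therefore divide $\mu(\pi(x)\wedge x,x)$, so this integer is $\pm1$.

\end{document}
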